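# The BKK theorem for toric bundles by cutting into pyramids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofscheier, Khovanskii and Monin expressed intersection numbers on a toric bundle as integrals over polytopes. We prove their theorem by one short induction on the dimension of a face. The proof covers every closed oriented base, every smooth complete fan and every virtual polytope. It does not assume the classical Bernstein–Kushnirenko–Khovanskii (BKK) formula, or that the integrals depend polynomially on the polytope. Both come out as consequences.

## 1. The theorem

Let $T\cong(\mathbb C^*)^n$ be a torus with character lattice $M$ and dual lattice $N$. Let $E\to B$ be a principal $T$-bundle over a closed oriented smooth manifold of dimension $k$. Cohomology has real coefficients, and all fans are rational. Let $c\colon M_{\mathbb R}\to H^2(B)$ be the linear map with
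$$c(m)=c_1(E\times_T\mathbb C_m)\qquad(m\in M),$$
where $T$ acts on $\mathbb C_m$ by the character $\chi^m$.

For a complete fan $\Sigma$ in $N_{\mathbb R}$, let $\mathcal P_\Sigma$ be the vector space of functions on $N_{\mathbb R}$ that are linear on each cone. The elements of $\mathcal P=\bigcup_\Sigma\mathcal P_\Sigma$ are called *virtual polytopes*. We identify a convex polytope $\Delta\subset M_{\mathbb R}$ with its support function $h_\Delta(v)=\max_{y\in\Delta}\langle y,v\rangle$. In particular, a point of $M_{\mathbb R}$ is a linear function.

Now let $\Sigma$ be smooth and complete, with primitive ray generators $e_1,\dots,e_s$. Let $X$ be its toric variety, with invariant prime divisors $D_1,\dots,D_s$. The *toric bundle* is
$$p\colon Y=E\times_TX\longrightarrow B,$$
oriented by $B$ and the complex structure of the fibres. Let $x_j\in H^2(Y)$ be Poincaré dual to $Y_j=E\times_TD_j$, and put
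$$\rho(h)=\sum_{j=1}^s h(e_j)\,x_j\qquad(h\in\mathcal P_\Sigma).$$
Normalise the Lebesgue measure $dy$ on $M_{\mathbb R}$ so that $M$ has covolume $1$.

**Theorem 1.** *Let $0\le 2i\le k$ and $\gamma\in H^{k-2i}(B)$.*

*(a) There is exactly one function $I_\gamma\colon\mathcal P\to\mathbb R$ that is polynomial on every $\mathcal P_\Sigma$ and satisfies*
$$I_\gamma(\Delta)=\int_\Delta\Big(\int_B c(y)^i\,\gamma\Big)\,dy$$
*for every convex polytope $\Delta\in\mathcal P$.*

*(b) For every smooth complete fan $\Sigma$ and every $h\in\mathcal P_\Sigma$, the intersection number $F_\gamma(h)=\int_Y\rho(h)^{n+i}\,p^*\gamma$ satisfies*
$$i!\,F_\gamma(h)=(n+i)!\,I_\gamma(h).$$
*Hence the same identity holds for the polarisations of $F_\gamma$ and $I_\gamma$.*

Part (b) is the main theorem of Hofscheier, Khovanskii and Monin [HKM, Theorem 4.1]. Part (a), due to Pukhlikov and Khovanskii [PK], defines the integral over a virtual polytope. When $B$ is a point, (b) is the classical BKK formula for toric intersection numbers.

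## 2. Earlier proofs, and what is new

**The original proof** [HKM, §§5–6] first obtains (a) from the theory of convex chains. It then compares all partial derivatives of order $n$ of the two sides of (b). The square-free derivatives of $I_\gamma$ are computed by inclusion–exclusion over polytopes with displaced facets. The others are handled by a double induction, on $i$ and on the multiplicity of a differential monomial, with the classical BKK theorem as the base case. The derivatives are taken at a polytope with normal fan $\Sigma$, so the argument as written treats projective fans.

**Later work.** Khovanskii, Limonchenko and Monin [KLM] used multi-polytopes to extend the theorem to generalised quasitoric fibres, which include non-projective toric ones. Hultberg [Hu] proved an arithmetic analogue, again by comparing partial derivatives. Khovanskii and Monin [KM2] gave a short proof when $B$ is itself a toric variety, by applying the classical BKK theorem to $Y$ and to $B$.

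**Routes through general theory.** For ample $\Delta$, one can deduce (b) by passing to the universal bundle and combining equivariant localisation [AB] with Brion's vertex formula [Br]. One can also couple a toric symplectic form to a connection on $E$, as in the generalised Calabi construction [ACGT], identify its cohomology class, and use that the Duistermaat–Heckman measure [DH] is Lebesgue measure on $\Delta$. These deductions are short, but the results they import amount to the universal case of the theorem.

**What is new** is the proof of Theorem 1, whose substance is the single induction in §4. It uses no convex chains, derivatives, localisation, moment maps or classical BKK theorem. Its geometric inputs are the elementary facts about invariant divisors in §3. A smooth projective refinement of the fan is needed only for the passage to general fans in §5. We do not treat the quasitoric or arithmetic extensions.

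The ingredients have precedents.

- Relations (A) and (C) below are the easy half of the presentation of $H^*(Y)$ by Sankaran and Uma [SU].
- Identity (3) is Lasserre's formula [La]. For $i=0$ it is the classical facet recursion for volumes. Induction over facets is also used for toric heights in [BPS].
- Collecting the intersection numbers of a toric bundle into an exponential appears in [KM1].
- The closest method is Kiritchenko's proof of the Brion–Kazarnovskii formula for reductive groups [Ki], based on an algorithm of De Concini and Procesi. She uses the analogue of relation (2), with an extra term for a point chosen in each face. She expands a power of the divisor over all complete flags of faces, and matches the terms with integrals over the simplices of a barycentric subdivision.

Our simplification is that, in exponential form, the assertion for each face is invariant under translation. We can therefore move the origin onto that face. The extra term disappears, and both sides satisfy the same one-step recursion, so nothing has to be expanded.

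## 3. Standard facts about the divisors

Let $p_*\colon H^*(Y)\to H^{*-2n}(B)$ be integration over the fibre. It satisfies
$$p_*(a\,p^*b)=p_*(a)\,b,\qquad \int_Ya=\int_Bp_*a.$$
Identify each cone of $\Sigma$ with the set of indices of its rays. For $J\subseteq\{1,\dots,s\}$ write $x_J=\prod_{j\in J}x_j$.

**Lemma 2.**

- **(A)** *$x_J=0$ if $J\notin\Sigma$.*
- **(B)** *$p_*x_\sigma=1$ if $\sigma$ is a maximal cone.*
- **(C)** *$\rho(m)=p^*c(m)$ for $m\in M_{\mathbb R}$.*
- **(D)** *$F_\gamma(h)$ does not change when $\Sigma$ is replaced by a smooth refinement.*

*Proof.* Locally the $Y_j$ are coordinate hyperplanes in $U\times\mathbb C^n$, with $U\subset B$ open. They meet transversally, so $x_J$ is dual to $\bigcap_{j\in J}Y_j$. This intersection is empty if $J\notin\Sigma$, and it is a section of $p$ if $J$ is a maximal cone. This proves (A) and (B).

If all $h(e_j)$ are integers, put $D_h=\sum h(e_j)D_j$. Let $T$ act on $\mathcal O(D_h)$ so that its canonical rational section is invariant. Then
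$$\rho(h)=c_1\big(E\times_T\mathcal O(D_h)\big).$$
Indeed, both sides are additive in $h$, and for $D_h=D_j$ the canonical section descends to a section vanishing transversally along $Y_j$.

For $m\in M$, the function $\chi^m$ is an invariant rational section of $X\times\mathbb C_m$ with divisor $\sum\langle m,e_j\rangle D_j$. Thus the line bundle attached to $h=m$ is $p^*(E\times_T\mathbb C_m)$, and (C) follows by linearity.

A smooth refinement $\Sigma'$ gives an equivariant birational morphism $X'\to X$, and hence a map $\pi\colon Y'\to Y$ over $B$ of degree one. For integral $h$, the local equation of $D_h$ on the chart of a maximal cone $\sigma$ is $\chi^m$, where $m=h|_\sigma$. The same equation defines $D'_h$ on the chart of each cone of $\Sigma'$ inside $\sigma$. So $D_h$ pulls back to $D'_h$, and $\pi^*\rho(h)=\rho'(h)$. By linearity this holds for all $h\in\mathcal P_\Sigma$, which proves (D). ∎

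## 4. The induction

Let $\Delta$ be a convex polytope whose outer normal fan is exactly $\Sigma$, and put $h_j=h_\Delta(e_j)$. A cone $\sigma\in\Sigma$ corresponds to the face
$$\Delta_\sigma=\{y\in\Delta:\langle y,e_j\rangle=h_j\text{ for all }j\in\sigma\}$$
of dimension $d=n-|\sigma|$. The facets of $\Delta_\sigma$ are the $\Delta_{\sigma\cup j}$ with $j\notin\sigma$ and $\sigma\cup j\in\Sigma$. In this section $\sum_j$ runs over these $j$.

Give $\Delta_\sigma$ the Lebesgue measure normalised by the lattice $M\cap\sigma^\perp$, so that a vertex has mass $1$. The exponentials below are finite sums.

**Proposition 3.** *For every such $\Delta$ and every $\sigma\in\Sigma$,*
$$p_*\big(x_\sigma\,e^{\rho(\Delta)}\big)=\int_{\Delta_\sigma}e^{c(y)}\,dy.\tag{1}$$

*Proof.* We use induction on $d$, for all $\Delta$ at once. By (C), translating $\Delta$ by $m$ multiplies both sides of (1) by the invertible class $e^{c(m)}$. So we may assume that $0\in\Delta_\sigma$.

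Then $h_j=0$ for $j\in\sigma$. Writing $\rho=\rho(\Delta)$, we get from (A)
$$x_\sigma\,\rho=\sum_j h_j\,x_{\sigma\cup j}.\tag{2}$$
If $d=0$, the sum is empty and $\Delta_\sigma=\{0\}$, so both sides of (1) equal $1$ by (B).

If $d>0$, cut $\Delta_\sigma$ into the pyramids with apex $0$ over its facets. Since $\Sigma$ is smooth, $e_j$ is a primitive linear form on $M\cap\sigma^\perp$. The pyramid over $\Delta_{\sigma\cup j}$ therefore has lattice height $h_j\ge0$. If $h_j=0$, it has measure zero. Otherwise its slice at height $th_j$ is $t\Delta_{\sigma\cup j}$, for $0\le t\le1$. As $c(y)^i$ is homogeneous of degree $i$, integrating over slices gives, for every $i\ge0$,
$$\int_{\Delta_\sigma}c(y)^i\,dy=\sum_jh_j\int_0^1t^{d-1+i}\,dt\int_{\Delta_{\sigma\cup j}}c(y)^i\,dy=\frac1{d+i}\sum_jh_j\int_{\Delta_{\sigma\cup j}}c(y)^i\,dy.\tag{3}$$
Applying (2), the induction hypothesis and (3), in that order, we obtain
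$$\frac{p_*(x_\sigma\,\rho^{d+i})}{(d+i)!}
=\frac1{d+i}\sum_jh_j\,\frac{p_*(x_{\sigma\cup j}\,\rho^{d-1+i})}{(d-1+i)!}
=\frac1{d+i}\sum_jh_j\int_{\Delta_{\sigma\cup j}}\frac{c(y)^i}{i!}\,dy
=\int_{\Delta_\sigma}\frac{c(y)^i}{i!}\,dy.$$
This is the part of (1) of degree $2i$. ∎

## 5. Proof of Theorem 1

Take $\sigma=\varnothing$ in (1), multiply by $\gamma$ and integrate over $B$. For every polytope $\Delta$ with smooth normal fan $\Sigma$, this gives
$$\frac{i!}{(n+i)!}\,F_\gamma(\Delta)=\int_\Delta\Big(\int_Bc(y)^i\,\gamma\Big)\,dy.\tag{4}$$

To pass to virtual polytopes, recall that every complete fan has a refinement that is smooth and is the normal fan of a polytope [CLS, Theorems 6.1.18 and 11.1.9]. Hence any two complete fans have a common smooth projective refinement. By (D), $F_\gamma$ is therefore a well-defined function on $\mathcal P$. It is polynomial on every $\mathcal P_\Sigma$, because $\rho$ is linear.

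Let $\Delta\in\mathcal P$ be any convex polytope. Choose a smooth projective $\Sigma$ with $\Delta\in\mathcal P_\Sigma$, and a polytope $Q\ni0$ with normal fan $\Sigma$. For $t>0$ the polytopes $\Delta+tQ$ have normal fan $\Sigma$, and they decrease to $\Delta$ as $t\downarrow0$. Passing to the limit shows that (4) holds for $\Delta$. Thus $\frac{i!}{(n+i)!}F_\gamma$ has both properties required of $I_\gamma$ in (a).

Finally, for smooth projective $\Sigma$ the polytopes with normal fan $\Sigma$ form a nonempty open subset of $\mathcal P_\Sigma$. Two functions with the properties in (a) agree on this subset, hence on $\mathcal P_\Sigma$, hence on $\mathcal P$. So $I_\gamma$ exists, is unique, and equals $\frac{i!}{(n+i)!}F_\gamma$. This proves (a) and (b). ∎

## 6. Consequences

By Poincaré duality on $B$, Theorem 1(b) for all $\gamma$ says that
$$p_*\big(\rho(\Delta)^{n+i}\big)=\frac{(n+i)!}{i!}\int_\Delta c(y)^i\,dy$$
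for every virtual polytope $\Delta\in\mathcal P_\Sigma$. The left side is the "horizontal part" of $\rho(\Delta)^{n+i}$, so this is [HKM, Theorem 4.3].

As a check on signs, take $X=\mathbb P^1$ with $e_1=1$ and $e_2=-1$, and put $u=c(1)$. Then $x_1x_2=0$ and $x_1-x_2=p^*u$. For $\Delta=[a,b]$ we have $\rho(\Delta)=bx_1-ax_2$, so
$$p_*\big(\rho(\Delta)^{i+1}\big)=(b^{i+1}-a^{i+1})\,u^i=(i+1)\int_a^b(yu)^i\,dy.$$

The description of the cohomology ring follows as in [HKM, Theorem 8.1]. We state it with the normalisation that Theorem 1 dictates. Regard $I_\gamma$ as a polynomial in the coordinates $h(e_1),\dots,h(e_s)$. Let $R=H^*(B)[t_1,\dots,t_s]$ with $\deg t_j=2$. Let $\ell\colon R\to\mathbb R$ be the linear form that vanishes outside degree $k+2n$ and satisfies
$$\ell(\gamma\,t^\alpha)=\frac1{i!}\,\partial^\alpha I_\gamma\qquad\big(\deg\gamma=k-2i,\ \ |\alpha|=n+i\big).$$

**Corollary 4.** *For every smooth complete fan,*
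$$H^*(Y)\cong R\big/\{a\in R:\ell(ab)=0\text{ for all }b\in R\}.$$

*Proof.* The classes $[D_j]$ generate $H^*(X)$ [CLS, Theorem 12.4.1]. By the Leray–Hirsch theorem, the map of $H^*(B)$-algebras $\varphi\colon R\to H^*(Y)$ with $\varphi(t_j)=x_j$ is onto. Applying $\partial^\alpha$ to Theorem 1(b) shows that $\ell(a)=\int_Y\varphi(a)$. By Poincaré duality on $Y$, $\varphi(a)=0$ if and only if $\ell(ab)=0$ for all $b$. ∎
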